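\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\rd{\mathrm{d}}
\newcommand\ri{\mathrm{i}}
\newcommand\eps{\varepsilon}
\title{Note on the classification of integrable homogeneous Hamiltonian systems of fractional degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Hamiltonian
$H=\frac12r^{m-k}(p_r^2+p_\varphi^2/r^2)+r^mU(\varphi)$, which describes planar motion in a homogeneous potential of degree $\kappa=2m/(k+2-m)$. For almost all positive rational $\kappa$ and an arbitrary real analytic $U$, we prove that it is meromorphically integrable if and only if it separates in polar, Cartesian or parabolic coordinates. We assume neither a particular solution nor a bound on the order of the first integral.
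\end{abstract}

{\small Key words: Liouville integrability; homogeneous potentials; separation of variables; Melnikov integrals}

\section{Introduction}

The Morales--Ramis theorem \cite{MR} obstructs integrability through the differential Galois group of the variational equations along a particular solution. It suits homogeneous potentials well, since they usually have straight line solutions with hypergeometric variational equations. Szumi\'nski, Maciejewski and Przybylska \cite{SMP} applied it to
\begin{equation}\label{eq:H}
H=\frac12r^{m-k}\Big(p_r^2+\frac{p_\varphi^2}{r^2}\Big)+r^mU(\varphi),
\qquad k,m\in\Z,\quad k\neq0 .
\end{equation}

\begin{theorem}[\cite{SMP}]\label{th:SMP}
Let $U$ be meromorphic on $\CC$ and $U'(\varphi_0)=0\neq U(\varphi_0)$. If system \eqref{eq:H} is Liouville integrable, then $\lambda=1+U''(\varphi_0)/(kU(\varphi_0))$ lies in the set $\mathcal I(k,m)$ of \cite[Table 1]{SMP}.
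\end{theorem}

For $m\ne0$ the set $\mathcal I(k,m)$ is infinite, and it is all of $\CC$ when $k=-2(mp+1)$, $p\in\Z$. Moreover, the theorem restricts only the second derivative of $U$ at critical points. Its extensions to curved metrics \cite{MSP,SE} are also necessary conditions of this kind.

The metric in \eqref{eq:H} is flat, as Fordy pointed out \cite{Fordy}. Let $b=k+2-m\ne0$. In the polar coordinates $\varrho=2r^{b/2}/|b|$, $\vartheta=b\varphi/2$ of a Euclidean plane we get
\begin{equation}\label{eq:flat}
H=\tfrac12(p_x^2+p_y^2)+V,\qquad V=\varrho^\kappa W(\vartheta),\qquad \kappa=\frac{2m}{b},
\end{equation}
where $W(\vartheta)$ is a positive multiple of $U(\varphi)$. Morales--Ramis conditions for rational degrees are given in \cite{MPalg}.

Classifications of integrable systems \eqref{eq:flat} have been obtained under additional assumptions. They concern polynomial potentials of low degree \cite{MP3}, polynomial potentials with an integral of order at most four \cite{NY}, and degree two under a non-resonance condition \cite{DM}. Closest to our result is the work of Combot. He classified the real potentials of negative integer degree which are analytic away from the origin \cite{Combot2}, and the potentials of degree $-1$ with a small eigenvalue \cite{Combot1}.

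Our main result gives necessary and sufficient conditions for an arbitrary real $U$, which may be defined only locally. Let $U$ be meromorphic in a domain $\Omega\subset\CC$. We call \eqref{eq:H} \emph{integrable} if it has a first integral, functionally independent of $H$, which is meromorphic for $r\in\CC^*$, $\varphi\in\Omega$, $(p_r,p_\varphi)\in\CC^2$.

\begin{theorem}\label{th:main}
Assume that $\kappa>0$, that the denominator of $\kappa$ has a prime factor $\ell\ge5$, and that $\kappa\neq3/5$. Let $U$ be real on a real interval contained in $\Omega$. Then system \eqref{eq:H} is integrable if and only if $U$ belongs to Table~\ref{tab}. For $\kappa=3/5$ the only further candidates are
$U=(c_1\cos\psi+c_2\sin\psi)\sin^{-2/5}\psi$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
No. & $U$ & coordinates & $k(\lambda-1)$\\
\midrule
1 & $c_1$ & polar & $0$\\
2 & $c_1\cos^\kappa\psi+c_2\sin^\kappa\psi$ & Cartesian & $m(m-b)$, $-\frac12mb$\\
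3 & $c_1\cos^{2\kappa+2}\frac\psi2+c_2\sin^{2\kappa+2}\frac\psi2$ & parabolic & $\frac12m(2m+b)$, $-\frac18b(2m+b)$\\
\bottomrule
\end{tabular}
\caption{Integrable cases. Here $\psi=b(\varphi-\varphi_*)/2$, and $c_1,c_2,\varphi_*$ are constants.\label{tab}}
\end{table}

Thus the infinite set $\mathcal I(k,m)$ shrinks to at most five values, all attained. If $U$ is meromorphic on the whole plane, as in Theorem~\ref{th:SMP}, only constant $U$ remains. Of the $2R^2$ pairs with $\kappa>0$ and $|m|,|b|\le R$, the arithmetic condition excludes $O(R\log^3R)$. Some such condition is needed: Holt's potential $(4x^2+3y^2)y^{-2/3}$ of degree $4/3$ has a cubic integral and is not separable \cite{Holt}.

Unlike Theorem~\ref{th:SMP}, our theorem says nothing about $\kappa<0$ or non-real $U$, and it needs the first integral for all momenta. We do not decide the extra family at $\kappa=3/5$.

The proof borrows several known ideas: Ziglin's junior parts \cite{Ziglin}, time reversal for Darboux polynomials \cite{MPdar}, the linear equation for $V$ from the direct method \cite{Hiet}, Melnikov integrals over complex loops (see \cite{Yag}), and limits to bi-homogeneous potentials \cite{CMP}. Two further steps let us treat all $U$ and all orders at once. For $\kappa>0$ every meromorphic integral extends to the origin. Three families of Melnikov integrals are non-zero, as one sees by reducing them modulo $\ell$.

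\section{Proof of Theorem~\ref{th:main}}

We prove necessity here; sufficiency is Example~1 in Section~\ref{sec:app}. We may assume that $U\not\equiv0$ is holomorphic and that $\Omega$ is a small disc with real centre. Write $\kappa=n/d$ in lowest terms, $\N=\{0,1,\dots\}$, $q=(x,y)$ and $L=xp_y-yp_x$. Homogeneity on the phase space refers to $(q,p)\mapsto(\sigma q,\sigma^{\kappa/2}p)$.

Linear coordinates are \emph{adapted} to a complex line $a$ through the origin if $a=\{y=0\}$ and the kinetic energy is $\frac12(p_x^2+p_y^2)$ for non-isotropic $a$, or $p_xp_y$ for isotropic $a$. A function
\[
\sum_{i=0}^Ic_ix^iy^{\kappa-i},\qquad c_I\neq0,
\]
is called an \emph{elementary potential} with axis $a$ and order $I$.

\paragraph{Reduction to a polynomial first integral.}

\begin{lemma}\label{lem:poly}
If the system is integrable, it has a real first integral $F=F_0+F_1+\cdots$, where $F_i$ is a form of degree $D-2i$ in $p$ with coefficients homogeneous of degree $j+i\kappa$ in $q$. Moreover, $F_0=L^jf(p)$ is not a function of $p^2$, and $j\in\{0,1\}$.
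\end{lemma}

\begin{proof}
Put $B=|b|$, $\varrho=\xi^B$, $P_1=p_\varrho$ and $P_2=p_\vartheta/\varrho$. Then $\varrho^\kappa=\xi^{2|m|}$, and the given integral $\Phi$ is meromorphic in $(\xi,\vartheta,P_1,P_2)$ for $\xi\neq0$. For $P_1\ne0$ the orbits satisfy
\[
\xi\frac{\rd}{\rd\xi}(\vartheta,P_1,P_2)=\frac{B}{P_1}\big(P_2,\;P_2^2-\kappa\varrho^\kappa W,\;-P_1P_2-\varrho^\kappa W'\big).
\]
The right-hand side vanishes at $\xi=P_2=0$, with eigenvalues $0,0,-B$. By the Briot--Bouquet theorem, each such point lies on exactly one solution holomorphic in $\xi$, and these solutions fill a smooth hypersurface $\Sigma$. Choose local coordinates $(\xi,s,\eta)$ such that $\Sigma=\{\eta=0\}$ and $s\in\CC^2$ labels the solutions. Then
\begin{equation}\label{eq:saddle}
\xi\frac{\rd s}{\rd\xi}=O(\eta),\qquad \xi\frac{\rd\eta}{\rd\xi}=-\eta\,(B+O(\xi)).
\end{equation}

The indeterminacy set of $\Phi$ is invariant and has codimension at least two, so it misses some orbit $\{s=s_0,\ \eta=0,\ \xi\neq0\}$. Replacing $\Phi$ by $1/\Phi$ if necessary, we find that $\Phi$ is bounded near a small circle $|\xi|=\delta$ on this orbit. Take a point near $(0,s_0,0)$ with $\xi\neq0$, and follow its orbit along a ray in the $\xi$-plane to $|\xi|=\delta$. By \eqref{eq:saddle}, $|\eta|$ decreases at least like $|\xi|^{-B/2}$, and $s$ changes by at most a constant times the initial $|\eta|$. Hence $\Phi$ is bounded near $(0,s_0,0)$ and extends across that point. By Theorem~\ref{th:Levi} it extends meromorphically across all of $\xi=0$.

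Write $\Phi$ near $\xi=P=0$ as a quotient of holomorphic functions. The weights of $\xi$ and $P$ are positive, so the parts of lowest weight are polynomials in $(\xi,P)$. Their quotient is a homogeneous first integral, rational in $P$. If it depends only on $H$, it equals $cH^i$ with $i\in\Z$, and we subtract it from $\Phi$. This raises the lowest weight of $\Phi$ without changing $\rd\Phi\wedge\rd H\neq0$, so it can happen only finitely often. We obtain a homogeneous rational integral independent of $H$.

Factor this integral over the meromorphic functions of $\vartheta$, and take an irreducible factor $Q$ other than $H$. Let $G=Q$ if $Q$ is even or odd in $p$, and $G=Q(q,p)Q(q,-p)$ otherwise. Then $\dot G=\mu G$, where $\mu$ is a linear form in $p$ by parity. The zeros of the top-degree part $G_0$ define dilation invariant families of straight lines. The lines of such a family are parallel or pass through the origin. So, after division by a function of $q$, we have $G_0=L^jf(p)$. Then $\mu=0$, and $G$ is a first integral.

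Now choose $F$ of least degree among the homogeneous polynomial integrals independent of $H$. We may take it real and of definite parity. By minimality and the previous paragraph, $F$ has no multiple factor, and $F_0$ is not a function of $p^2$.

Finally, write $F=\eta^\nu\tilde F$ with $\tilde F|_\Sigma\not\equiv0$, so that $\nu\le1$. By \eqref{eq:saddle}, $\tilde F|_\Sigma$ vanishes at $\xi=0$ to order exactly $\nu B$. Since $\xi^{jB}$ divides $F$, we get $j\le\nu\le1$.
\end{proof}

As $f$ is real, $f=(p^2)^cg$, where the form $g$ has no isotropic roots. We put $N=\deg g$. The terms of $F$ satisfy
\begin{equation}\label{eq:rec}
p\cdot\nabla F_i=\nabla V\cdot\partial_pF_{i-1}.
\end{equation}
By Theorem~\ref{th:Killing} they continue analytically together with $V$. Moreover, $F_1,F_2,F_3$ are \emph{determined by the branch of $V$}, because the difference of two solutions of \eqref{eq:rec} would be a polynomial in $q$ of non-integer degree $j+i\kappa$.

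\paragraph{Integrals along complex lines.}
Consider a generic line $q_0+tp$. The contour associated with a line $a$ is the commutator of a loop around $t=\infty$ and a loop around the intersection point with $a$. The first loop multiplies a homogeneous function by a constant. Hence such a function returns to itself along the contour.

Let $V_1$ be homogeneous of degree $\kappa$, and let $V_2$ be elementary or zero. Let
\[
q(t)=q_0+tp+\eps q_1(t)+\eps^2q_2(t)
\]
be the motion in the potential $\eps V_2$, modulo $\eps^3$, obtained by termwise integration at $t=\infty$. If the line meets the axis of $V_2$ at $t_2$, then $q_\nu$ is $(t-t_2)^{\nu\kappa}$ times a Laurent polynomial in $t-t_2$. So $q(t)$ is closed along the contour, and we can define
\[
\oint V_1(q(t))\,\rd t=M_0+\eps M_1+\eps^2M_2 .
\]
By homogeneity, $M_\nu=L^{\gamma_\nu}h_\nu(p)$, where $\gamma_\nu=1+(\nu+1)\kappa$ and $h_\nu$ has degree $-(\nu+1)(\kappa+2)$.

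\begin{lemma}\label{lem:mel}
Let $\nu\le2$. Suppose that, modulo $\delta^2$ and $\eps^{\nu+1}$, the potential $\delta V_1+\eps V_2$ has a polynomial first integral $\sum F_{il}\delta^i\eps^l$, where $F_{00}=F_0$ and $F_{il}$ has degree $j+(i+l)\kappa$ in $q$. If $j=0$, then $h_\nu=0$. If $j=1$, then
\begin{equation}\label{eq:h}
h_\nu=\mathrm{const}\cdot g^{\gamma_\nu}(p^2)^{-o_\nu},\qquad 2o_\nu=(\nu+1)(\kappa+2)+N\gamma_\nu>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $G_i=\sum_lF_{il}\eps^l$. The pull-backs of $G_0$ and of the symplectic form under $(q_0,p)\mapsto(q(t),\dot q(t))$ do not depend on $t$. Their terms of order $\eps^l$, $l=1,2$, are $t^{l\kappa}$ times Laurent series, so they vanish. Thus this map is canonical and pulls $G_0$ back to $F_0$.

Along $q(t)$ we have $\dot G_1=\{V_1,G_0\}$. The function $G_1$ is determined by $V_1$ and $V_2$, so it returns to itself along the contour. Integration gives $\{M_\nu,F_0\}=0$, that is, $jfh_\nu'=\gamma_\nu f'h_\nu$. Here and below the prime on a function of $p$ denotes $p_x\partial_{p_y}-p_y\partial_{p_x}$.
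\end{proof}

We shall evaluate $M_\nu$ on the line $x=t$, $y=\theta t-1$, in coordinates adapted to $a$, as $\theta\to0$. Replace $t,x$ by $t/\theta,x/\theta$. The line becomes $x=t$, $y=t-1$, the contour can be kept fixed, and a monomial $x^{\kappa-s}y^s$ acquires the factor $\theta^{s-\kappa}$. The equations of motion become
\begin{align}
\ddot x&=-\eps\,\partial_xV_2, & \ddot y&=-\eps\theta^{-2}\partial_yV_2 &&(a\text{ non-isotropic}),\label{eq:noniso}\\
\ddot x&=-\eps\theta^{-1}\partial_yV_2, & \ddot y&=-\eps\theta^{-1}\partial_xV_2 &&(a\text{ isotropic}).\label{eq:iso}
\end{align}
The leading coefficients that we need are the following.

\begin{lemma}\label{lem:adic}
Let $I,s\in\N$, and take the line $x=t$, $y=t-1$.
\begin{enumerate}
\item[(i)] If $V_1=x^Iy^{\kappa-I}$, $V_2=x^{\kappa-s}y^s$, $s\ge1$, and $\ddot x=0$, $\ddot y=-\eps\partial_yV_2$, then $M_1\ne0$.
\item[(ii)] If $V_1=x^Iy^{\kappa-I}$, $V_2=x^{\kappa-s}y^s$, and \eqref{eq:iso} holds with $\theta=1$, then $M_2\neq0$.
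\item[(iii)] If $V_1=x^{\kappa-\alpha}y^\alpha$ with $\alpha\in\{\frac\kappa2,-\frac12,-1-\frac\kappa2\}$, $V_2=x^Iy^{\kappa-I}$, and \eqref{eq:iso} holds with $\theta=1$, then $M_1\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of rationals with denominator prime to $\ell$. Then $1/\kappa\in\ell\cO$. All integrands have the form $t^A(t-1)^Bh$ with $h\in\mathbb Q[t^{\pm1},(t-1)^{\pm1}]$. We write $O(\kappa^{-i})$ if $\kappa^ih$ has coefficients in $\cO$, and $\equiv$ for congruence of $h$ modulo $\ell$. We use two rules.

First, let $A/\kappa$ be a unit of $\cO$ and $h\in\cO[t^{\pm1}]$. Then the termwise second primitive of $t^Ah$ is $A^{-2}t^{A+2}\tilde h$ with $\tilde h\equiv h$. The same holds with $t-1$ in place of $t$.

Second, let $A/\kappa$, $B/\kappa$ and $(A+B)/\kappa$ be units, and let $h$ have coefficients in $\cO$. By \eqref{eq:beta} and \eqref{eq:ratio},
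\[
J(A,B)^{-1}\oint t^A(t-1)^Bh\,\rd t\equiv h\Big(\frac{A}{A+B}\Big)\pmod\ell .
\]
So the integral is non-zero whenever $h$ is congruent to a unit times a monomial in $t$ and $t-1$.

(i) We have $\kappa^2y_1/s\equiv-t^{\kappa-s+2}(t-1)^{s-1}$. The integrand is $(\kappa-I)t^I(t-1)^{\kappa-I-1}y_1$, and the second rule applies with $A=B=\kappa$.

(ii) The first rule gives successively
\[
\kappa y_1\equiv-t^{\kappa-s+1}(t-1)^s,\quad x_1=O(\kappa^{-2}),\quad y_2=O(\kappa^{-2}),\quad x_2=O(\kappa^{-3}).
\]
Hence the coefficient of $\eps^2$ in $V_1(q(t))$ is congruent to
\[
\tfrac12y_1^2\,\partial_y^2V_1\equiv\tfrac12\,t^{2\kappa+I-2s+2}(t-1)^{\kappa-I+2s-2}.
\]
The second rule applies with $A=2\kappa$, $B=\kappa$, because $\ell\ge5$.

(iii) Now $\kappa x_1\equiv-t^I(t-1)^{\kappa-I+1}$ and $y_1=O(\kappa^{-2})$. The integrand is congruent to
\[
-(1-\alpha/\kappa)\,t^{\kappa-\alpha+I-1}(t-1)^{\kappa+\alpha-I+1}.
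\]
Since $\alpha/\kappa\equiv0$ or $\pm\frac12$, the second rule applies with $A=\kappa-\alpha$, $B=\kappa+\alpha$.
\end{proof}

\paragraph{Form of the potential.}
Apply to \eqref{eq:rec} with $i=1$ the linear map which replaces $(p_x,p_y)$ by $\nabla^\perp=(\partial_y,-\partial_x)$, written to the left of the coefficients. It annihilates $p\cdot\nabla F_1$. By Euler's identity we get
\begin{equation}\label{eq:BD}
\big[\,jf(\nabla^\perp)\,\partial_\vartheta-(\kappa+1)f'(\nabla^\perp)\big]V=0 .
\end{equation}
In coordinates adapted to a line, put $V=x^\kappa v(w)$, $w=y/x$. Then \eqref{eq:BD} is an ordinary differential equation for $v$, and it is Fuchsian.

Indeed, suppose a form of degree $e$ vanishes to order $e'$ on the line. It acts as $w^{e'-e}$ times a polynomial of degree $e$ in $w\partial_w$, with holomorphic coefficients and leading coefficient non-zero at $w=0$. The operator $\partial_\vartheta$ has the same form, with factor $w^{-1}$ for a non-isotropic line and $w^0$ for an isotropic one. Passing from $f$ to $f'$ lowers $e'$ by at most $1$ and $0$, respectively. This is Fuchs' condition.

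So $V$ continues outside finitely many lines. Near each of them $v$ is a convergent sum of terms $w^\alpha R_\alpha(\log w)$, with polynomials $R_\alpha$.

\begin{lemma}\label{lem:AB}
One of the following cases occurs.
\begin{enumerate}
\item[A.] $V$ is a sum of elementary potentials.
\item[B.] $j=1$, and near an isotropic line some branch of $V$ contains the exponent
$\alpha_0=\frac12\big(\kappa-(\kappa+1)N\big)$.
This branch is the sum of a holomorphic function, an elementary potential (possibly zero), and terms with exponents in $\alpha_0+\N$. The last terms have no logarithms if $\alpha_0\notin\Z\cup(\kappa+\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:mel} with $V_1=V$, $V_2=0$ and $\nu=0$. On the line $x=t$, $y=\theta t-1$,
\[
M_0=\oint v(w)(\theta-w)^{-\kappa-2}\,\rd w .
\]
By \eqref{eq:beta}, for small $\theta$ the term $w^\alpha$ contributes $C(\alpha)\theta^{\alpha-\kappa-1}$. The entire function $C$ has only simple zeros, located at $\alpha\in\N$ and $\alpha\in\kappa-\N$. Logarithmic terms contribute the derivatives with respect to $\alpha$. Hence the terms that contribute nothing are exactly those of a holomorphic function and of an elementary potential.

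Continue $V$ to all singular lines along disjoint paths. Suppose $M_0=0$ each time. Subtracting the elementary parts leaves a homogeneous function with trivial monodromy. It is zero because $\kappa\notin\Z$, and we are in Case~A.

Otherwise $j=1$, and some $h_0\neq0$ has the form \eqref{eq:h}. Continue it to an isotropic direction $\theta=0$, where its order is $-o_0=\alpha_0-\kappa-1<0$. The part of the contour outside a small disc around $w=0$ contributes a holomorphic function. Inside the disc, a term $w^\alpha R_\alpha(\log w)$ of a branch of $v$ contributes $\theta^{\alpha-\kappa-1}$ times a polynomial in $\log\theta$, plus a holomorphic function. So some branch contains $\alpha_0$. The remaining assertions follow by comparing \eqref{eq:h} with the termwise formula for this branch.
\end{proof}

\paragraph{Case A.}
Let $V=\sum V_a$, with distinct axes $a$. A loop around $a$ multiplies $V_a$ by $e^{2\pi\ri\kappa}$ and fixes the other summands. So the decomposition is unique, and complex conjugation permutes the axes.

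By \eqref{eq:rec} and uniqueness, $F_i$ for $i\le3$ is a sum of components which transform like the monomials of degree $i$ in the $V_a$. As $d>3$, distinct monomials of degree at most $3$ transform differently. Hence Lemma~\ref{lem:mel} applies to $V_1=V_a$, $V_2=V_{a'}$ for any two axes $a\ne a'$ and $\nu\le2$.

Let $l_a,l_{a'}$ be the linear forms in the velocity which vanish on these axes. The intersection times differ by a constant multiple of $L/(l_al_{a'})$. So termwise integration gives
\[
h_\nu=l_a^{-\nu\kappa}\,l_{a'}^{-\kappa}\times(\text{a Laurent polynomial in }l_a,l_{a'}).
\]
On the other hand, a non-zero function \eqref{eq:h} has the same negative order at both isotropic directions. Therefore $M_2=0$ always, and $M_1=0$ unless both axes are isotropic.

\medskip\noindent\emph{A1. Two isotropic axes.} In coordinates adapted to $a$, the leading monomials of $V_a$ and $V_{a'}$ are those of Lemma~\ref{lem:adic}(ii). So $M_2\neq0$, and this case is impossible.

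\medskip\noindent\emph{A2. Two axes, with $a$ non-isotropic.} Let $I$ be the order of $V_a$, and write $V_{a'}=\sum_{s\ge0}c_sx^{\kappa-s}y^s$ near $a$.

If $I=0$, then $V_a$ does not depend on $x$. By Lemma~\ref{lem:adic}(i), applied to the least $s\geq1$ with $c_s\ne0$, we must have $V_{a'}=c_0x^\kappa$. There is then no third axis, and we get item 2 of Table~\ref{tab}.

Let $I\ge1$. If $c_0=0$ or $c_1\neq0$, the second equation in \eqref{eq:noniso} dominates as $\theta\to0$, and Lemma~\ref{lem:adic}(i) gives $M_1\ne0$. So $c_0\neq0=c_1$. After rescaling $\eps$, the limit of \eqref{eq:noniso} is
\[
\ddot x=-\eps\kappa x^{\kappa-1},\qquad \ddot y=-\eps\chi x^{\kappa-2}y,\qquad \chi=2c_2/c_0 .
\]
We work modulo $\eps^3$. Put $z=2\eps x^\kappa$, so that $\dot x^2=1-z$. We have $y=\phi\,(u-1)$, where $\phi=1+O(\eps t^\kappa)$ and $\phi u=t(1+O(\eps t^\kappa))$ solve the second equation, and $\dot u=\phi^{-2}$. With $\alpha=\kappa-I$,
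\[
\oint x^Iy^\alpha\rd t=\oint x^I\phi^{\alpha+2}(u-1)^\alpha\rd u,\qquad
x^I\phi^{\alpha+2}=u^I(1+a_1\eps u^\kappa+a_2\eps^2u^{2\kappa}).
\]
By \eqref{eq:beta}, $M_1=M_2=0$ forces $a_1=a_2=0$. Thus $\phi=(u/x)^\sigma$, where $\sigma=I/(\alpha+2)\notin\{0,-\frac12,-1\}$.

Put $T=(u/x)^{1+2\sigma}$. Since $u^{2\sigma}\dot u=x^{2\sigma}$, we have
\[
T+\omega z\frac{\rd T}{\rd z}=(1-z)^{-1/2},\qquad \omega=\frac{\kappa}{1+2\sigma}.
\]
Differentiating $\phi=x^{-\sigma}u^\sigma$ twice gives
\[
-\tfrac12\chi z=x^2\ddot\phi/\phi=\sigma(\sigma+1)\,(1-z-T^{-2})+\tfrac12\sigma\kappa z .
\]
Hence $T=(1-Az)^{-1/2}$ modulo $z^3$, for a constant $A$. The coefficients of $z$ and $z^2$ give $(1+\omega)A=1$ and $(1+2\omega)A^2=1$. So $\omega=0$, a contradiction.

\medskip\noindent\emph{A3. One axis.} The axis is real, hence non-isotropic. If the order is $I=0$, we are in item 2 of Table~\ref{tab}. Let $I\geq1$, $\alpha=\kappa-I$, and normalise $V=x^Iy^\alpha+\cdots$.

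By Theorem~\ref{th:Killing}, $F$ is polynomial in $x$, so it is a finite sum of monomials. On the level $H=\frac12$, take $x$ as the independent variable and expand $p_x=(1-p_y^2-2V)^{1/2}$. Put $u_*=(I+2)/(2-\alpha)$, and give $x,y,p_y$ the weights $1/(u_*-1)$, $u_*/(u_*-1)$, $1$. Then $y/x$ has weight $1$ and $x^Iy^\alpha$ has weight $2$. After removal of the constant term, the lowest part of $F$ is a non-constant first integral of
\[
y''=-\alpha x^Iy^{\alpha-1}.
\]
This integral is a monomial in $x,y$ times a polynomial in $u=xy'/y$ and $z=x^{I+2}y^{\alpha-2}$. These variables satisfy
\begin{equation}\label{eq:LV}
x\frac{\rd u}{\rd x}=u-u^2-\alpha z,\qquad x\frac{\rd z}{\rd x}=z\big(I+2+(\alpha-2)u\big).
\end{equation}

A non-constant monomial in $x,y$ is not an integral. So \eqref{eq:LV} has an irreducible invariant curve $Q=0$ other than $z=0$. Put $\deg u=1$, $\deg z=2$. The cofactor of $Q$ has degree at most one. Restricting to $z=0$, we find that $Q(u,0)=u^{e_0}(u-1)^{e_1}$ and that the cofactor is $e_0-(e_0+e_1)u$. Thus $G=x^{-e_0}y^{e_0+e_1}Q$ is a first integral. The singular point $(1,0)$ has eigenvalues $-1$ and $\kappa$, so $e_1\le1$ by Theorem~\ref{th:sep}.

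Let $K=\frac12y'^2+x^Iy^\alpha=y^2x^{-2}(\frac12u^2+z)$. The flow of $K$ with $x$ frozen raises the degree by one, while $\partial_x$ preserves it. So, up to constant factors, the top part of $G$ is $x^aK^i$ and that of $Q$ is $z^l(\frac12u^2+z)^i$, with $i,l\in\N$. Comparing exponents, and using $\deg Q\ge e_0+e_1$, we get
\begin{equation}\label{eq:top}
2i=e_0+e_1+l(\alpha-2),\qquad a=e_1+l\kappa,\qquad l\alpha\ge0 .
\end{equation}
In particular $a=i=0$ is impossible, since $Q$ is not constant.

In the next degree we find that $\partial_x(x^aK^i)=x^{a-1}K^i(a+iIs)$, where $s=x^Iy^\alpha/K$, is a derivative along the frozen flow. The time element of that flow is proportional to $s^{1/\alpha-1}(s-1)^{-1/2}\rd s$. By \eqref{eq:beta}, its period is non-zero unless $\alpha=1/d$ or $\alpha=-2/d$. If the period is non-zero, integration gives
\[
a(\alpha+2)+2iI=0 .
\]
For $\alpha>-2$ this forces $a=i=0$. For $\alpha<-2$ we have $l=0$ and $a=e_1\le1$, so again $a=i=0$ because $\alpha\notin\Z$.

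It remains to consider $\alpha\in\{1/d,-2/d\}$. At the singular point $u=u_*$, $\alpha z=u_*-u_*^2$, the linear part of \eqref{eq:LV} has trace $1-2u_*$ and discriminant $1-4(1-\alpha)u_*(u_*-1)$. The discriminant is negative: either $1-\alpha\ge\frac45$ and $u_*>\frac32$, or $1-\alpha>1$ and $u_*\ge\frac54$. By \eqref{eq:top}, $e_0+e_1>0$, so the cofactor is real and negative at this point. By Theorem~\ref{th:sep} it equals the trace:
\[
e_0(u_*-1)+e_1u_*=2u_*-1 .
\]
\begin{itemize}
\item If $e_1=1$, then $e_0=1$, and \eqref{eq:top} gives $l=0$, $i=1$. So $Q=u^2-u+2z$. This curve is invariant only when $\kappa+I+2=0$, which is false.
\item If $e_1=0$, then $(e_0-1)\kappa=I+2$, so $n$ divides $I+2$. As $n\ge Id-2$, we get $I=1$, $d=5$, $n=3$. This is the extra family in Theorem~\ref{th:main}.
\end{itemize}

\paragraph{Case B.}
Take the branch from Lemma~\ref{lem:AB}, in coordinates adapted to the isotropic line. We first show that \emph{its elementary part vanishes if $N\le2$}.

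In that case $\alpha_0\in\{\frac\kappa2,-\frac12,-1-\frac\kappa2\}$. Write $V=V_1+V_2+V_3$, where $V_1=\mathrm{const}\cdot x^{\kappa-\alpha_0}y^{\alpha_0}(1+O(w))\neq0$, $V_2$ is elementary of order $I$, and $V_3$ is holomorphic. Since $\alpha_0\not\equiv0,\pm\kappa$ modulo $\Z$, the three summands have distinct monodromy multipliers. The multiplier of $V_1V_2$ also differs from those of all the other quadratic monomials. So Lemma~\ref{lem:mel} applies with $\nu=1$.

By \eqref{eq:iso} and Lemma~\ref{lem:adic}(iii), $M_1$ has order exactly $\alpha_0-\kappa-I-2$ in $\theta$. By \eqref{eq:h} this equals $-o_1$, which means $I=(N+1)\kappa/2$. This is not an integer, so $V_2=0$.

\medskip\noindent\emph{B1. $N\le1$.} Equation \eqref{eq:BD} reads $\Delta^cS=0$, where
\[
S=\big[g(\nabla^\perp)\partial_\vartheta-(\kappa+1)g'(\nabla^\perp)\big]V .
\]
So $S$ is a sum of two elementary functions of degree $\kappa-N$ with isotropic axes. One of them vanishes, because our branch has no exponents in $\kappa+\Z$. The other vanishes by reality. Hence $S=0$.

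For $N=0$ this means $\partial_\vartheta V=0$, which is item 1 of Table~\ref{tab}. For $N=1$, rotate the plane so that $g=p_y$. The second order equation $\partial_x\partial_\vartheta V+(\kappa+1)\partial_yV=0$ has the independent solutions $(\varrho\pm x)^{\kappa+1}/\varrho$. This is item 3.

\medskip\noindent\emph{B2. $N\geq2$.} Let $\alpha\le\alpha_0<-1$ be the least exponent of the branch, and put $\beta=\kappa-\alpha>1$. Either $\alpha=\alpha_0$, or $N\ge3$ and $\beta\in\N$.

The potentials $V(x,\eta y)$ have polynomial integrals of degree $D$. After normalisation they converge to $x^\beta y^\alpha$ as $\eta\to0$. By Theorem~\ref{th:Killing}, the system
\[
H=p_xp_y+x^\beta y^\alpha
\]
has a polynomial integral $G\notin\CC[H]$. We claim that
\begin{equation}\label{eq:res}
\frac1{1+\alpha}+\frac1{1+\beta}\in\{-1,-2,\dots\}.
\end{equation}

The scalings of $x$ and of $y$ act on the finite-dimensional space of integrals of bounded degree. So we may take $G$ to be a generalised weight vector for both, not divisible by $H$, of degree $D'>0$. On $H=0$ the motion is free in the coordinates $x^{1+\beta},y^{1+\alpha}$, with integrals
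\[
\Pi=x^{-\beta}p_x,\qquad \Lambda=\frac{xp_x}{1+\beta}-\frac{yp_y}{1+\alpha}.
\]
Their weights are independent. Hence $G|_{H=0}=\Pi^a\Lambda^e$ up to a constant factor, with $a\in\Z$, $e\in\N$ and $a+e\le D'$.

Under the scaling of $y$, the functions $p_x,L,\Pi,\Lambda$ have weight $(1+\alpha)/2<0$, and $p_y$ has weight one less. The top-degree part of $G$ is a polynomial in $L,p_x,p_y$. If one of its monomials contains $p_y^i$, then $(D'-a-e)(1+\alpha)/2=i\geq0$. So $D'=a+e$. The coefficient of $p_x^{D'}$ in $G$ is then a multiple of $x^{e-\beta a}$, and it is a polynomial. Thus
\begin{equation}\label{eq:ineq}
e\ge\beta a,\qquad e>0 .
\end{equation}

Write $G=\Pi^a\Lambda^e+H\tilde G$. The equations of motion give
\[
\frac{\dot\Pi}{\Pi}=-\frac{\beta H}{xp_x},\qquad \dot\Lambda=\frac{(\alpha-\beta)H}{(1+\alpha)(1+\beta)} .
\]
Parametrise a zero-energy orbit by $\tau=xp_x/((1+\beta)\Lambda)$. Then $x^{1+\beta}\propto\tau$, $y^{1+\alpha}\propto\tau-1$, and $\rd t\propto\tau^A(\tau-1)^B\rd\tau$, where $A=-\beta/(1+\beta)$ and $B=-\alpha/(1+\alpha)$. Along the commutator contour $\log x$ and $\log y$ return to themselves, and so does $\tilde G$. Integrating $\dot G/H=0$, we get
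\[
\oint\Big(\frac{e(\alpha-\beta)}{1+\alpha}-\frac{a\beta}{\tau}\Big)\rd t=0 .
\]
Here $A,B<0$, and $A+B+2$ is the left-hand side of \eqref{eq:res}, which is negative. If \eqref{eq:res} fails, then $J(A,B)\ne0$, and \eqref{eq:ratio} gives $e(\beta-\alpha)=a(1-\alpha\beta)$. But then
\[
e-\beta a=\frac{e(1-\beta^2)}{1-\alpha\beta}<0,
\]
contrary to \eqref{eq:ineq}. This proves \eqref{eq:res}.

Put $s=-1-\alpha$. Then \eqref{eq:res} says that $\kappa+2=is(s+\kappa+2)$ for an integer $i\ge1$. In particular $s<1/i$. Also $s\ge-1-\alpha_0=\frac12((\kappa+1)(N-1)-1)$.
\begin{itemize}
\item If $N=2$, then $s=\kappa/2$ and $3i\kappa^2+4(i-1)\kappa-8=0$. The discriminant $16(i^2+4i+1)$ is not a square, so $\kappa$ would be irrational.
\item If $N\ge3$, then $s\ge\kappa+\frac12$, so $i=1$, $N=3$ and $\kappa<\frac12$. Either $s=\kappa+\frac12$, or $1+\beta=s+\kappa+2$ is an integer and hence equals $3$. Both possibilities give $\kappa=\frac14$, which is excluded.
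\end{itemize}
So B2 does not occur, and necessity is proved.

\section{Application of Theorem~\ref{th:main}}\label{sec:app}

\paragraph{Example 1.}
We check that the potentials of Table~\ref{tab} are integrable. Take $x=\varrho\cos\psi$, $y=\varrho\sin\psi$ and rescale the constants. The potentials and their classical first integrals are
\begin{align*}
V&=c_1\varrho^\kappa, & F&=L,\\
V&=c_1x^\kappa+c_2y^\kappa, & F&=\tfrac12p_x^2+c_1x^\kappa,\\
V&=\frac{c_1(\varrho+x)^{\kappa+1}+c_2(\varrho-x)^{\kappa+1}}{\varrho}, &
F&=Lp_y-\frac{y^2}{\varrho}\big[c_1(\varrho+x)^\kappa-c_2(\varrho-x)^\kappa\big].
\end{align*}
In each case $F^2$ is single-valued in $r$. This completes the proof of Theorem~\ref{th:main}.

At a critical point we have $k(\lambda-1)=b^2W''/(4W)$. If $c_1c_2\neq0$, then $W''/W$ equals $\kappa(\kappa-2)$ in item 2 and $\kappa(\kappa+1)$ in item 3. If one constant vanishes, it equals $-\kappa$ and $-(\kappa+1)/2$, respectively. This gives the last column of Table~\ref{tab}.

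\paragraph{Example 2.}
Let $U$ be meromorphic on $\CC$ and real on the real axis. Let $\kappa>0$ have a denominator with a prime factor $\ell\ge5$. The non-zero functions in items 2 and 3, and those of the extra family at $\kappa=3/5$, all have branch points. Hence \emph{system \eqref{eq:H} is integrable if and only if $U$ is constant}. This covers, for instance, $U=e^{\cos\varphi}$, all real elliptic functions, and $U=e^\varphi$, which has no critical point.

In particular, let $k=-2(mp+1)$, where Theorem~\ref{th:SMP} gives no obstruction. Then $\kappa=-2/(2p+1)$. Our conclusion holds for every $m\neq0$ and every $p<0$ such that $|2p+1|$ is not a power of $3$. The simplest case is $m=1$, $k=4$.

\appendix
\section{Classical results used in the proof}

For the commutator contour around $t=1$ and $t=\infty$, Pochhammer's formula \cite[\S12.43]{WW} gives
\begin{equation}\label{eq:beta}
J(A,B):=\oint t^A(t-1)^B\rd t=\frac{E(A,B)}{\Gamma(-A)\Gamma(-B)\Gamma(A+B+2)},
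\end{equation}
where $E$ is entire and has no zeros. Integration by parts gives
\begin{equation}\label{eq:ratio}
\frac{J(A+1,B)}{J(A,B)}=\frac{A+1}{A+B+2},\qquad
\frac{J(A,B+1)}{J(A,B)}=-\frac{B+1}{A+B+2}.
\end{equation}

\begin{theorem}[Levi, see \cite{Siu}]\label{th:Levi}
Let $Y$ be a connected smooth hypersurface in a complex manifold. If a function meromorphic outside $Y$ extends meromorphically across one point of $Y$, then it extends meromorphically across $Y$.
\end{theorem}

The next statement is the prolongation of the Killing equation in the plane.

\begin{theorem}\label{th:Killing}
Let $G$ be a form of degree $e$ in $p$, and let $p\cdot\nabla G=R$. Then each derivative of order $e+1$ of a coefficient of $G$ is a fixed linear combination of derivatives of order $e$ of the coefficients of $R$. If $R=0$, then $G$ is a polynomial in $p_x,p_y,L$.
\end{theorem}

Thus the integrals of degree at most $D$ are determined by a finite jet at one point, through a linear system whose coefficients are polynomial in the derivatives of $V$. They continue analytically wherever $V$ does. If $V$ is polynomial in $x$, so are they, by induction in \eqref{eq:rec}.

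The existence of such an integral outside $\CC[H]$ is also preserved under locally uniform limits of potentials. To see this, normalise its jet to be a unit vector orthogonal to the jets of the powers of $H$ of degree at most $D$, and pass to a convergent subsequence.

\begin{theorem}[see \cite{IY}]\label{th:sep}
Suppose a planar holomorphic vector field has a singular point whose eigenvalues are non-zero and have a negative or non-real ratio. Then exactly two invariant analytic branches pass through this point. They are smooth and transversal.
\end{theorem}

At such a point, the cofactor of a reduced invariant curve is the sum of the eigenvalues transversal to the branches which the curve contains.

\end{document}
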